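\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\edmc}{$d$-\textsc{EDMC}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\av}{av}

\title{Tight Compression Bounds for\\ Euclidean Distance Matrix Completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $d$-Euclidean Distance Matrix Completion problem (\edmc) asks whether a partial matrix of squared distances comes from points in $\R^d$. Fomin, Golovach, Ramanujan and Saurabh (SoCG 2026) compress every instance without an unspecified $t\times t$ block to a principal submatrix with $(d+1)^{O(t^2)}$ rows. We improve this bound and complement the improvements with lower bounds.
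\begin{enumerate}
\item In polynomial time we compress to $\binom{d+t}{t}^{O(1)}$ rows. The number of rows is $O(d^t)$ for fixed $t$ and $O(t^{d+2})$ for fixed $d$. Up to a polynomial, this is optimal among algorithms that use sign tests of degree $O(d)$.
\item Every instance has an equivalent principal submatrix with $t\cdot2^{O(\lambda)}$ rows, where $\lambda=\min\{d,\sqrt{d\log(2dt)}\}$. We find it, and solve the problem, in time $2^{t\cdot 2^{O(\lambda)}}+n^{O(1)}$. In fixed dimension this gives $O(t)$ rows and time $2^{O(t)}+n^{O(1)}$.
\item For $t\ge d^{1+\varepsilon}$, both bounds in item 2 are optimal up to the constant in front of $\lambda$. For the size this is unconditional, and for the time it assumes the Exponential Time Hypothesis. The same hypothesis rules out polynomial-time compression to $(d+t)^{O(1)}$ rows.
\end{enumerate}
No general-position assumption is made.
\end{abstract}

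\section{Introduction}

Suppose that we are given an integer $d\ge1$ and a symmetric $n\times n$ matrix $M=(m_{uv})$ with zero diagonal, some of whose other entries are unspecified. Are there points $p_1,\dots,p_n\in\R^d$ such that $\|p_u-p_v\|^2=m_{uv}$ for all specified entries? This is the \edmc{} problem. It is strongly NP-hard even on the line~\cite{Saxe}. If no entry is missing, it is easy, and by Menger's theorem~\cite{Menger} the answer is determined by the principal submatrices with at most $d+3$ rows.

Fomin, Golovach, Ramanujan and Saurabh~\cite{FGRS} proposed to measure the distance from this easy case as follows. A \emph{$t$-block pattern} is a pair of disjoint sets of $t$ indices such that all entries between the two sets are unspecified. Their main compression theorem~\cite[Theorem on $K_{t,t}$-free complements]{FGRS} takes a matrix that excludes a $t$-block pattern and, in polynomial time, either solves the instance or returns an equivalent principal submatrix with $(d+1)^{O(t^2)}$ rows. It yields an algorithm with running time $2^{(d+1)^{O(t^2)}}+n^{O(1)}$. Already in the plane, these bounds are exponential and doubly exponential in $t^2$. This leads to the question studied here.

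\begin{center}
\fbox{\parbox{0.86\linewidth}{\centering How many rows, and how much time, are needed to decide \edmc{} for matrices that exclude a $t$-block pattern?}}
\end{center}

\subsection{Our results and methods}

As in~\cite{FGRS}, our algorithms run on the real RAM. They need not be given $t$. On rational inputs they also run on a Turing machine, with an extra factor polynomial in the bit length. The conditional lower bounds concern Turing machines.

\subsubsection{Compression in polynomial time}

Our first theorem has the same hypothesis and the same kind of output as that of~\cite{FGRS}.

\begin{restatable}{theorem}{thmPoly}\label{thm:poly}
Given an instance $(M,d)$ that excludes a $t$-block pattern, one can in polynomial time either solve it or find an equivalent principal submatrix with at most
\[
2^{O(\min\{d,t\})}\cdot t\binom{d+t+1}{t}
\]
rows.
\end{restatable}

The bound is $O(d^t)$ for fixed $t$ and $O(t^{d+2})$ for fixed $d$. It is always at most $\binom{d+t}{t}^{O(1)}\le2^{O(d+t)}$.

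Both our algorithm and that of~\cite{FGRS} can be implemented so that they access the entries only through signs of determinants of degree $O(d)$. Among such algorithms, Theorem~\ref{thm:poly} is optimal up to a polynomial, even if time is unlimited. To make this precise, fix $d$ and the positions of the specified entries. A \emph{compression tree of degree $\ell$} is a finite decision tree that branches on signs of real polynomials of degree at most $\ell$ in those entries. Each leaf gives an answer or a set of rows. For every input that reaches the leaf, the answer must be correct, or the principal submatrix on those rows must be equivalent to the input.

\begin{restatable}{theorem}{thmTree}\label{thm:tree}
For every $C\ge1$ there is $c>0$ with the following property. For all $d,t\ge1/c$ there is a set of specified positions, excluding a $t$-block pattern, for which every compression tree of degree $Cd$ returns at least $\binom{d+t}{t}^{c}$ rows on some input.
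\end{restatable}

\subsubsection{The optimal size and running time}

Much smaller equivalent submatrices exist. Let $\mu(d,t)$ be the least $N$ such that every instance in dimension $d$ that excludes a $t$-block pattern has an equivalent principal submatrix with at most $N$ rows. Menger's theorem says that $\mu(d,1)=d+3$. Throughout, we write
\[
\lambda=\lambda(d,t)=\min\bigl\{d,\ \sqrt{d\log_2(2dt)}\bigr\}.
\]

\begin{restatable}{theorem}{thmUpper}\label{thm:upper}
For all $d,t\ge1$ we have $\mu(d,t)\le t\cdot2^{O(\lambda)}$. Given an instance that excludes a $t$-block pattern, one can find an equivalent principal submatrix of this size, and solve the instance, in time $2^{t\cdot2^{O(\lambda)}}+n^{O(1)}$.
\end{restatable}

In fixed dimension the size thus drops from $2^{O(t^2)}$ to $O(t)$, and the exponential term in the running time drops from $2^{2^{O(t^2)}}$ to $2^{O(t)}$. The function $\lambda$ is the right one as soon as $t$ is slightly larger than $d$. Below, ETH is the Exponential Time Hypothesis.

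\begin{restatable}{theorem}{thmLower}\label{thm:lower}
For every $\varepsilon>0$ there is $c>0$ such that the following hold.
\begin{enumerate}
\item[(i)] If $t\ge d^{1+\varepsilon}$, then $\mu(d,t)\ge t\cdot2^{c\lambda}$.
\item[(ii)] Assuming ETH, there is $d_0$ with the following property. Let $d(t)$ be a polynomial-time computable function with $d(t+1)-d(t)\in\{0,1\}$ and $d_0\le d(t)\le t^{1/(1+\varepsilon)}$ for all large $t$. Then no algorithm solves the instances in dimension $d(t)$ that exclude a $t$-block pattern in time $2^{t\cdot2^{c\lambda}}n^{O(1)}$, even if all specified entries are integers bounded by $O(d)$.
\end{enumerate}
\end{restatable}

Part (ii) covers every sufficiently large fixed dimension, as well as growing dimensions. An instance with $N$ rows can be solved in time $2^{O(dN)}$, so the choice $d(t)=\lfloor\sqrt t\rfloor$ gives the second statement of the next corollary.

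\begin{corollary}
For fixed $\varepsilon>0$ and all $t\ge\max\{2,d^{1+\varepsilon}\}$,
\[
\mu(d,t)=t\cdot2^{\Theta(\min\{d,\sqrt{d\log t}\})}.
\]
Assuming ETH, \edmc{} cannot be solved in time $2^{(d+t)^{O(1)}}n^{O(1)}$, and the bound in Theorem~\ref{thm:poly} cannot be replaced by $(d+t)^{O(1)}$.
\end{corollary}

Let us outline the proofs. The approach of~\cite{FGRS} finds a large fully specified submatrix and deletes an irrelevant index from it. For Theorem~\ref{thm:poly} we keep the idea of irrelevant indices, but we only look for many points whose positions are forced by one simplex. The entries between these points may be missing.

When $n$ is merely linear in $t$, there may be no fully specified triangle. For Theorem~\ref{thm:upper} we show instead that, whenever a set of points contains many disjoint affine bases, almost every index has specified distances to an affinely spanning subset (Section~\ref{sec:span}). This gives a small subinstance that forces the positions of almost all points. For Theorem~\ref{thm:lower} we confine each of many points to its own circle. Two points on concentric circles in orthogonal planes have a known distance wherever they lie. This lets us specify enough entries to destroy all block patterns without constraining the points.

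\subsection{Related work}

Berger, Kleinberg and Leighton~\cite{BKL} treat dense instances in $\R^3$ under general-position assumptions. Bentert et al.~\cite{BFGRS} give compressions for embedding with outliers and wrong distances. Barnes et al.~\cite{BPPRS} reconstruct arbitrary point sets from random distances one affine subspace at a time, and the rounds in Section~\ref{sec:upper} follow the same plan.

Section~\ref{sec:span} finds a large submatrix without zeros in a real matrix of low rank. Related statements are the Ramsey-type theorem of Alon et al.~\cite{APPRS} and the hyperplane avoidance theorem of Bindua et al.~\cite{BHKR}. Our proof uses the normalization of Barthe and Forster~\cite{Barthe,Forster} and two ideas from work on the log-rank conjecture: repeated halving guided by discrepancy~\cite{ST,HMST}, and rounding by random half-spaces~\cite{Lovett,Rothvoss}.

The lower bound uses nearly orthogonal vectors in the sense of Alon and Szegedy~\cite{AS}, in the bipartite form introduced by Balla~\cite{Balla}. To obtain the parameters we need, we prove a quantitative form of the supersaturation theorem of Frankl and R\"odl~\cite{FR}. Its proof follows Razborov's corruption argument~\cite{Razborov}, with a linear error term as in Braverman and Moitra~\cite{BM}. The sampling step uses the counting method of Alon and R\"odl~\cite{AR}, which Haviv et al.~\cite{HMMW} applied to nearly orthogonal vectors over finite fields.

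\section{Preliminaries}

\paragraph*{Graphs and matrices.}
The \emph{underlying graph} $G$ of $M$ has vertex set $V=\{1,\dots,n\}$, and its edges are the specified pairs. We write $N(v)$ and $N[v]$ for open and closed neighborhoods, and $M[S]$ for the principal submatrix on $S$. The matrix excludes a $t$-block pattern exactly when $G$ has an edge between every two disjoint sets of $t$ vertices. We assume this in all proofs of upper bounds. Two instances are \emph{equivalent} if they have the same answer. We put $D=2d+2$. Since $\lambda\ge\sqrt d$, factors polynomial in $D$ are absorbed by $2^{O(\lambda)}$.

\paragraph*{Realizations.}
A \emph{realization} of $M[S]$ is a map $p\colon S\to\R^d$, not necessarily injective, that respects the specified entries. Two maps are \emph{congruent on $K$} if they give the same distances on $K$. In that case an isometry of $\R^d$ makes them equal on $K$. The Cayley--Menger determinants, which have degree $j$ for $j+1$ points, decide whether a fully specified matrix is realizable and which of its subsets are affinely independent~\cite{Blumenthal}. The next fact holds because $z\mapsto\|a-z\|^2-\|b-z\|^2$ is an affine function.

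\begin{observation}\label{obs:tri}
If $\|a-z\|=\|b-z\|$ for all $z\in Z$, then the same holds for all $z\in\aff Z$. If moreover $a\in\aff Z$, then $a=b$.
\end{observation}

When points have been assigned to a vertex set $Y$, we write $\aff Y$ for their affine hull. A nonempty set $Y$ is \emph{$s$-fold} if it is the disjoint union of $s$ affine bases of $\aff Y$. A vertex $v\in V$ \emph{sees} $Y$ if $\aff(N(v)\cap Y)=\aff Y$.

\begin{lemma}\label{lem:peel}
Let points of $\R^{D-1}$ be assigned to a set $X$ with $|X|>D^2s$. Then there are $Y\subseteq Z\subseteq X$ such that $Y$ is $s$-fold, $|Z|\le D^2s$, and all points of $X\setminus Z$ lie in $\aff Y$.
\end{lemma}

\begin{proof}
Remove an affine basis of the remaining points $Ds$ times, and let $Z$ be the union of these bases. Their hulls form a descending chain with at most $D$ distinct members. So $s$ of the bases have the same hull. Let $Y$ be their union.
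\end{proof}

\paragraph*{Tools.}
For a real matrix $A$, let $\av(A)$ be its average entry. Let $\gamma(A)$ be the least $\gamma\ge0$ such that $A_{ij}=\gamma\ip{a_i}{b_j}$ for some vectors of length at most $1$. This is a norm, and it does not increase when we pass to a submatrix. Expectations over finite sets are uniform.

\begin{proposition}[Grothendieck's inequality; see~\cite{Krivine}]\label{prop:groth}
For real matrices $A,B$ of the same shape, $\E_{i,j}A_{ij}B_{ij}\le2\gamma(A)\max_{\xi,\eta}\E_{i,j}B_{ij}\xi_i\eta_j$, where $\xi,\eta$ range over $\pm1$ vectors.
\end{proposition}

\begin{proposition}[Level-1 and level-2 inequalities; see~\cite{IMR,ODonnell}]\label{prop:level}
Let $x$ be uniform in a subset of $\{\pm1\}^g$ of density $a>0$. Then $\sum_i(\E x_i)^2\le2\ln(1/a)$ and $\sum_{i\ne j}(\E x_ix_j)^2=O(\ln^2(e/a))$.
\end{proposition}

\begin{proposition}[{\cite[Theorem 13.13]{BPR}}]\label{prop:etr}
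An existential sentence over $\R$ with $k$ variables and $s$ polynomials of degree at most $\ell$, where $\ell\ge2$, can be decided with $s^{k+1}\ell^{O(k)}$ arithmetic operations. For integer coefficients, bit lengths grow by a factor of at most $\ell^{O(k)}$.
\end{proposition}

The realizations of $M[S]$ are the zeros of the single quartic $\sum_{uv\in E(G[S])}(\|p_u-p_v\|^2-m_{uv})^2$. Hence $M[S]$ can be solved in time $2^{O(d|S|)}$.

\begin{proposition}[\cite{IPZ,GJS}]\label{prop:eth}
Assuming ETH, there is $\beta>0$ such that $3$-colorability of $N$-vertex graphs of maximum degree $4$ cannot be decided in time $O(2^{\beta N})$.
\end{proposition}

\section{Almost all neighborhoods are affinely spanning}\label{sec:span}

Both upper bounds use the following lemma.

\begin{lemma}\label{lem:span}
There is a power of two $h=t\cdot2^{O(\lambda)}$, depending only on $d$ and $t$, with the following property. If $Y\subseteq V$ is $h$-fold for some assignment of points of $\R^{D-1}$, then fewer than $h$ vertices of $G$ fail to see $Y$.
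\end{lemma}

We prepare with an increment step. For $A\ne0$, put $\kappa(A)=\av(A)/\gamma(A)$. A \emph{half} of $A$ is a submatrix with half of its rows and half of its columns.

\begin{lemma}\label{lem:boost}
Let $A$ have rank at most $D$ and even numbers of rows and columns. If $1/(4D)\le\kappa(A)\le1/8$, then some half $A'$ satisfies $\kappa(A')\ge\kappa(A)+10^{-4}/D$.
\end{lemma}

\begin{proof}
Scale so that $\gamma(A)=1$. Put $m=\av(A)$, $\delta=10^{-4}/D$ and $B_{ij}=A_{ij}-m$. If some half of $B$ has average at least $\delta$, we are done. Otherwise every half of $B$ has average in $[-3\delta,\delta]$, since it belongs to a partition of $B$ into four halves and $\av(B)=0$.

A $\pm1$ vector of even length can be written as $\alpha\one+2\xi'$, where $|\alpha|\le1$ and $\xi'$ has entries in $[-1,1]$ with sum zero. Such a $\xi'$ is a convex combination of $\pm1$ vectors with sum zero. So every $\pm1$ vector is a combination of indicators of half-size sets, with coefficients of total absolute value at most $6$. It follows that $\E B_{ij}\xi_i\eta_j\le36\cdot\frac14\cdot3\delta=27\delta$ for all $\pm1$ vectors $\xi,\eta$. By Proposition~\ref{prop:groth},
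\[
\E B_{ij}^2=\E A_{ij}B_{ij}\le54\delta .
\]
The rank of $B$ is at most $D+1$. The singular value decomposition and Cauchy--Schwarz therefore give $B_{ij}=\ip{a_i}{b_j}$ with
\[
\E\|a_i\|^2=\E\|b_j\|^2\le\sqrt{54\delta(D+1)}\le1/8 .
\]
Keep the half of the rows with the shortest $a_i$ and the half of the columns with the shortest $b_j$. All kept vectors have squared length at most $1/4$. The resulting half $A'$ has $\gamma(A')\le1/4+m\le1/2$ and $\av(A')\ge m-3\delta>0$. Thus $\kappa(A')\ge2(m-3\delta)\ge m+\delta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:span}]
Suppose that $h$ vertices fail to see $Y$. Append a coordinate $1$ to each point of $Y$, and identify the span of the resulting vectors $z_y$ with $\R^k$, where $k\le D$. Then $Y$ is a disjoint union of $h$ linear bases.

\emph{Normalization.} On matrices $T$ of determinant $1$, the function $\Phi(T)=\E_y\ln\|Tz_y\|^2$ is bounded below, by Hadamard's inequality for each basis. Choose $T$ with $\Phi(T)$ within $1/(6k)$ of the infimum, and put $u_y=Tz_y/\|Tz_y\|$. Let $f$ be a unit vector. Composing $T$ with a stretch by $\sqrt2$ along $f$ and a scaling by $2^{-1/(2k)}$ preserves the determinant. It changes $\Phi$ by $\E_y\ln(1+\ip f{u_y}^2)-(\ln2)/k$. Hence
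\[
\E_y\ip f{u_y}^2\ge\frac{\ln2-1/6}{k}\ge\frac1{2D}.
\]
For each of the $h$ vertices $v$, choose a unit vector $f_v$ orthogonal to all $u_y$ with $y\in N(v)\cap Y$. The $h\times hk$ matrix $A_{vy}=\ip{f_v}{u_y}$ has rank at most $D$ and $\gamma(A)\le1$. By Proposition~\ref{prop:groth} with $B=A$, we can change signs of rows and columns so that $\av(A)\ge1/(4D)$. Then $\kappa(A)\ge1/(4D)$.

It suffices to find a $t\times2t$ submatrix of $A$ without zeros. Its $t$ row vertices have no neighbor among its $2t$ column vertices, which gives a $t$-block pattern.

\emph{Increasing $\kappa$.} Put $\ell=\log_2(2Dt)$ and $\kappa_0=\frac18\min\{1,\sqrt{\ell/D}\}$. Apply Lemma~\ref{lem:boost} until $\kappa\ge\kappa_0$. This takes $O(\kappa_0D)=O(\lambda)$ halvings, which are possible if $h$ is a sufficiently large power of two. Up to a positive factor, the resulting submatrix $A'$ has entries $\ip{a_i}{b_j}$, where all vectors have length at most $1$ and the average inner product is at least $\kappa_0$. Call $(i,j)$ \emph{good} if $\ip{a_i}{b_j}\ge\kappa_0/2$. At least a $\kappa_0/2$ fraction of the pairs are good.

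\begin{description}
\item[Case 1: $\ell\ge D$.] Here $\kappa_0=1/8$ and $D=O(\lambda)$. Project the $a_i$ onto the span of the $b_j$, and then the $b_j$ onto the span of the new $a_i$. Inner products are unchanged, and all vectors now lie in a space whose dimension is the rank of $A'$. Partition its unit ball into $2^{O(D)}$ cells of diameter less than $1/32$. Some pair of cells contains a $2^{-O(D)}$ fraction of the good pairs. All inner products between these two cells exceed $1/16-2/32=0$. This gives a submatrix without zeros on a $2^{-O(D)}$ fraction of the rows and of the columns of $A'$.

\item[Case 2: $\ell<D$.] Use two new coordinates to make all $a_i,b_j$ unit vectors without changing $\ip{a_i}{b_j}$. Choose an integer $g=O(\ell/\kappa_0)=O(\lambda)$ with $\frac{\kappa_0}2(1+\kappa_0/\pi)^g\ge8t$. Draw $g$ independent standard Gaussian vectors, and keep the rows and columns whose vectors have positive inner product with all of them. A pair with inner product $\rho$ survives with probability $(\frac14+\frac{\arcsin\rho}{2\pi})^g$. This equals $4^{-g}$ for a zero entry, and is at least $4^{-g}(1+\kappa_0/\pi)^g$ for a good pair.

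Let $\alpha$ be the fraction of the entries of $A'$ that survive, and let $\zeta$ be the fraction that survive and are zero. Then $\E(\alpha-4t\zeta)\ge4^{-g}$. So some submatrix on at least a $4^{-g}$ fraction of the rows and of the columns has at most a $1/(4t)$ fraction of zeros. Its $t$ rows with the fewest zeros have zeros in at most a quarter of its columns.
\end{description}
In both cases a suitable $h=t\cdot2^{O(\lambda)}$ yields the required $t\times2t$ submatrix.
\end{proof}

\section{Compressing partial matrices in polynomial time}

In this section we prove Theorems~\ref{thm:poly} and~\ref{thm:tree}. We start with a weighted form of the count of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST}.

\begin{lemma}\label{lem:kst}
Let $W$ be a set of $x>t$ vertices. Let $U$ be a set of vertices with positive weights $\omega_v$ of total $x$. Then some $v\in U$ satisfies
$|N[v]\cap W|\ge(x-t)\bigl(1-(t\omega_v/x)^{1/t}\bigr)$.
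\end{lemma}

\begin{proof}
Put $a_v=|W\setminus N[v]|$. Any $t$ vertices have fewer than $t$ common non-neighbors, so $\sum_{v\in U}\binom{a_v}t\le t\binom xt$. Thus some $v$ has $\binom{a_v}t/\binom xt\le t\omega_v/x$. If $a_v\ge t$, the left side is at least $((a_v-t)/(x-t))^t$. In either case $a_v\le t+(x-t)(t\omega_v/x)^{1/t}$.
\end{proof}

\thmPoly*

\begin{proof}
Put $r=d+1$. The algorithm has three steps.
\begin{enumerate}
\item Start with $B=X=\emptyset$ and $W=V$. While $|X|<|W|/2$, do the following. Choose $b\in W\setminus X$ with the most neighbors in $W$, add it to $B$, and replace $W$ by $W\cap N(b)$. For each $x\in W$, the set $B\cup\{x\}$ is a clique. If one of these cliques is not realizable, answer no. Otherwise let $X$ consist of the $x\in W$ that lie in $\aff B$.

The set $B$ stays affinely independent, so there are at most $r$ iterations.

\item Fix a realization $p$ of $M[B]$ that puts some $b_1\in B$ at the origin. Every $x\in X$ has a unique position $p_x$ consistent with $p$, and $\|p_x\|^2=m_{xb_1}$. For each $v\in V$, check that $m_{vx}-m_{xb_1}$ agrees with an affine function of $p_x$ on $N(v)\cap X$. This is necessary for realizability, so if it fails, answer no.

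\item Call $w\in X$ \emph{critical} if it has a neighbor $v$, its \emph{witness}, such that $p_w\notin\aff((N(v)\cap X)\setminus\{w\})$. If some $w\in X$ is not critical, delete it and restart. Otherwise output the current matrix.
\end{enumerate}

\begin{claim}
Deleting a non-critical vertex $w\in X$ gives an equivalent instance.
\end{claim}
\begin{proof}
Let $q$ realize $M[V\setminus\{w\}]$. Since $w\notin B$, we may assume that $q=p$ on $B$, and hence on $X\setminus\{w\}$. Let $v\in N(w)$. On $N(v)\cap X$, both $\|q_v-p_x\|^2-\|p_x\|^2$ and $m_{vx}-\|p_x\|^2$ are affine functions of $p_x$. They agree for $x\ne w$. As $w$ is not critical, they also agree at $w$. So $q_w=p_w$ extends $q$ to a realization of $M$. The converse follows by restriction.
\end{proof}

\begin{claim}\label{cl:crit}
The number of critical vertices is at most $R:=2^{O(\min\{r,t\})}\,t(1+r/t)^t$.
\end{claim}
\begin{proof}
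Assign one witness to each critical vertex. The vertices assigned to one witness are affinely independent, so there are at most $r$ of them.
\begin{description}
\item[Case 1: $t>r$.] Take $h=t\cdot2^{O(r)}$ from Lemma~\ref{lem:span}. We may assume $|X|>D^2h$. Apply Lemma~\ref{lem:peel} with $s=h$ to obtain $Y\subseteq Z$. The witness of a critical vertex outside $Z$ does not see $Y$. Hence there are at most $D^2h+rh$ critical vertices.

\item[Case 2: $t\le r$.] Start with the set $W'$ of all critical vertices. While $x:=|W'|>t(4r/t)^t$, weight each witness $v$ by the number $\omega_v$ of vertices of $W'$ assigned to it, and choose $v$ of positive weight by Lemma~\ref{lem:kst}. Move its $\omega_v$ vertices from $W'$ to the end of a list, and then replace $W'$ by $W'\cap N(v)$.

Every listed point lies outside the affine hull of the later ones. So the chosen weights sum to at most $r$. Put $\eta=(t\omega_v/x)^{1/t}\le\omega_v^{1/t}t/(4r)$. Since $\omega_v^{1/t}\le t^{1/t}(r/t)^{1/t}\le2r/t$, we have $\eta\le1/2$. Therefore $1-\eta\ge4^{-\eta}\ge2^{-\omega_vt/(2r)}$. If $x'$ is the next size of $W'$, then
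\[
x\le2^{\omega_vt/(2r)}(x'+\omega_v+t+1).
\]
Iterating, we get at most $2^{t/2}\bigl(t(4r/t)^t+r(t+2)\bigr)$ critical vertices.\qedhere
\end{description}
\end{proof}

Consider the last run of Step~1. All vertices of its final set $X$ are critical, so it ends with $|W|\le2R$. Suppose that an iteration starts with $x=|W|>\theta:=2t(1+r/t)^t$ and ends with $|W|=x'$. Give the vertices of $W\setminus X$ weights in $\{1,2\}$ with total $x$. Lemma~\ref{lem:kst} gives $x'+1\ge(x-t)r/(r+t)$, and so $x\le(1+t/r)(x'+t+1)$. We iterate this until $|W|\le\theta$ or the loop ends. The output therefore has at most
\[
(1+t/r)^r\bigl(\theta+2R+r(t+1)\bigr)\le2^{O(\min\{r,t\})}\,t\,(1+t/r)^r(1+r/t)^t
\]
rows. The inequalities $(1+a/b)^b\le e^a$ and $(1+a/b)^b\le\binom{a+b}b$ give the stated bound.

Finally, the vector $(m_{xb}-m_{xb_1})_{b\in B\setminus\{b_1\}}$ is the image of $p_x\in\aff B$ under an invertible affine map. So Steps~2 and~3 are rank computations in matrices with at most $d+2$ columns, whose entries have degree at most one in the input. Step~1 uses Cayley--Menger determinants. Thus all tests can be made with degree at most $d+2$. There are at most $n$ restarts, so the running time is polynomial.
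\end{proof}

For the lower bound we construct a graph whose realizable instances satisfy no polynomial equation of low degree. We use the fact, familiar from identity testing~\cite{SV}, that a nonzero polynomial of low degree cannot vanish on all sparse vectors.

\thmTree*

\begin{proof}
Put $s=\lceil4C\rceil$, $m=\lfloor d/(8s)\rfloor$, $\Lambda=\ln\binom{d+t}t$ and $n=\lfloor e^{\Lambda/(200s^5)}\rfloor$. The ratio $\Lambda/\ln(d+t)$ tends to infinity with $\min\{d,t\}$. So we may assume that $m\ge s$ and $n\ge10dt$.

\begin{claim}\label{cl:graph}
There is an $n$-vertex graph $G$ with an edge between every two disjoint $t$-sets, in which every matching with $m$ edges contains an induced matching with $s$ edges.
\end{claim}
\begin{proof}
Put $\rho=\sqrt t/(\sqrt d+\sqrt t)$. Both $t\ln(1/\rho)$ and $d\ln(1/(1-\rho))$ are at least $\Lambda/5$. Indeed, by symmetry we may assume $z=d/t\ge1$, and then
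\[
d\ln(1+1/\sqrt z)\ge t\ln(1+\sqrt z)\ge\tfrac t2\ln(1+z)\ge\tfrac t5\ln(e(1+z))\ge\Lambda/5 .
\]
Make each pair a non-edge independently with probability $\rho^{1/(2s^2)}$. The first property fails with probability at most $(n^2e^{-\Lambda/(10s^2)})^t<1/2$.

Fix $m$ disjoint pairs of vertices. Greedily choose at least $\binom ms/(\binom s2\binom{m-2}{s-2})\ge m^2/s^4$ groups of $s$ pairs, such that two groups share at most one pair. Independently for each group, with probability at least $\rho$ no edge joins two different pairs of the group. So the second property fails with probability at most $n^{2m}(1-\rho)^{m^2/s^4}\le(n^2e^{-\Lambda/(80s^5)})^m<1/2$.
\end{proof}

For $p\in(\R^d)^V$, let $M(p)\in\R^{E(G)}$ be the vector of squared edge lengths.

\begin{claim}\label{cl:noeq}
No nonzero polynomial of degree at most $Cd$ vanishes on all $M(p)$.
\end{claim}
\begin{proof}
Such a polynomial also vanishes on $M(p)$ for complex $p$, where $M(p)_{uv}=\sum_j(p_{u,j}-p_{v,j})^2$. Each of its monomials involves at most $Cd$ variables. So it suffices to write every vector $y$ with at most $Cd$ nonzero coordinates as $M(p)$ with $p$ complex.

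From the support of $y$, remove stars with $s$ edges and induced matchings of $G$ with $s$ edges for as long as possible. The remaining graph has maximum degree less than $s$ and no matching with $m$ edges. It therefore has fewer than $2sm$ edges, and we regard each as a star. This partitions the support into at most $Cd/s+2sm\le d/2$ pieces.

Each piece has sides $A,B$ such that its edges are exactly the edges of $G$ between $A$ and $B$, and each $v\in B$ lies on exactly one such edge $e(v)$. Let $a$ be the indicator of $A$. Put $b_v=-y_{e(v)}$ on $B$ and $b_v=0$ elsewhere. The two coordinates $(a+b)/2$ and $\sqrt{-1}\,(a-b)/2$ contribute
\[
(a_u-a_v)(b_u-b_v)=-a_ub_v-a_vb_u
\]
to an edge $uv$. This equals $y_{uv}$ on the piece and $0$ on every other edge. All pieces together use at most $d$ coordinates.
\end{proof}

Fix a compression tree for $G$. By Claim~\ref{cl:noeq}, there is a real injective $p$ such that no nonzero test polynomial vanishes at $M(p)$. A whole neighborhood of $M(p)$ then reaches one leaf, and that leaf does not answer no. Let $S$ be its set of rows, with $S=\emptyset$ if it answers yes. Every small perturbation of $M(p)$ outside $E(G[S])$ must be a yes-instance. The yes-instances form a semialgebraic set of dimension at most $dn$. Hence $|E(G)|-|E(G[S])|\le dn$.

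The graph $G$ has no independent set of size $2t$, so Tur\'an's theorem gives $|E(G)|\ge\frac n2(\frac n{2t}-1)\ge2dn$. Therefore $|S|\ge\sqrt{2dn}\ge\binom{d+t}t^{1/(400s^5)}$.
\end{proof}

\section{Equivalent submatrices of size linear in \texorpdfstring{$t$}{t}}\label{sec:upper}

Let $h$ be as in Lemma~\ref{lem:span}, and put $h_1=(D^2+1)h$ and $h_2=D^2(2h+h_1)+1$. All three numbers are at most $t\cdot2^{O(\lambda)}$. We first compare two realizations, and then all realizations at once.

\begin{lemma}\label{lem:two}
Any two realizations $p,q$ of $M[X]$ are congruent on a set that omits at most $h_1$ vertices of $X$.
\end{lemma}

\begin{proof}
We may assume $|X|>D^2h$. Assign to $x\in X$ the point $z_x=(p_x,q_x,\|p_x\|^2-\|q_x\|^2)\in\R^{D-1}$. Apply Lemma~\ref{lem:peel} with $s=h$ to obtain $Y\subseteq Z$. For fixed $v\in X$, the difference $\|p_v-p_x\|^2-\|q_v-q_x\|^2$ is an affine function of $z_x$, and it vanishes on $N(v)\cap X$. If $v$ sees $Y$, it therefore vanishes on $X\setminus Z$. So $p$ and $q$ are congruent on the vertices of $X\setminus Z$ that see $Y$. Now apply Lemma~\ref{lem:span}.
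\end{proof}

\begin{lemma}\label{lem:core}
If $M[X]$ is realizable and $|X|\ge h_2$, then all its realizations are congruent on a common $h$-fold set $K\subseteq X$.
\end{lemma}

\begin{proof}
Fix a realization $p$. By Lemma~\ref{lem:peel}, some $Y\subseteq X$ is $(2h+h_1)$-fold for $p$. By Lemma~\ref{lem:two}, we can move each realization $q$ by an isometry so that $F_q=\{y\in Y:q_y\ne p_y\}$ has size at most $h_1$. We show that $|\bigcup_qF_q|<h$. Then $h$ of the bases of $Y$ avoid every $F_q$, and their union is the required set.

Suppose otherwise. Adding the sets $F_q$ one at a time, we obtain a union $F$ of some of them with $h\le|F|<h+h_1$. Let $Y'$ be the union of $h$ bases of $Y$ that avoid $F$. By Lemma~\ref{lem:span}, some $v\in F$ sees $Y'$. Choose $q$ with $v\in F_q\subseteq F$. Then $q=p$ on $Y'$, so $p_v$ and $q_v$ have the same distances to the points of $N(v)\cap Y'$. The affine hull of these points is $\aff Y$, which contains $p_v$. Observation~\ref{obs:tri} gives $q_v=p_v$, a contradiction.
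\end{proof}

\thmUpper*

\begin{proof}
To \emph{check} a set $T$ means to test whether $M[T]$ is realizable and, if it is not, to output $M[T]$ and stop. Such an output is equivalent to $M$. Every checked set will have size $D^{O(1)}h$, so we assume that all checks succeed.

We work in rounds. After $i$ rounds we have sets $K\subseteq S$ with $|S|\le ih_2$ such that
\begin{enumerate}
\item[(a)] $M[S]$ is realizable, and all its realizations are congruent on $K$;
\item[(b)] $K$ contains $i$ affinely independent points;
\item[(c)] all but at most $ih$ vertices of $G$ see $K$.
\end{enumerate}
Initially $S=K=\emptyset$. By (a), we can fix the positions of $K$ and consider only realizations that extend them.

At the start of a round, check $S\cup\{v\}$ for every $v\in V$. Suppose that $v$ sees $K$. By Observation~\ref{obs:tri}, its distances to $K$ are the same in all realizations of $M[S\cup\{v\}]$. So either $v$ lies outside $\aff K$ in all of them, or it lies at one fixed point $p_v\in\aff K$ in all of them. We call $v$ \emph{loose} in the first case and \emph{pinned} in the second.

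If there are at least $h_2$ loose vertices, choose a set $X$ of $h_2$ of them and check $S\cup X$. Let $K^*\subseteq X$ be given by Lemma~\ref{lem:core}. Replace $(S,K)$ by $(S\cup X,K\cup K^*)$. The distances inside $K$, inside $K^*$, and between the two sets are all determined, so (a) holds. Property (b) holds because $K^*$ is nonempty and lies outside $\aff K$. A vertex that sees both $K$ and $K^*$ sees their union, so (c) follows from Lemma~\ref{lem:span}.

By (b), after at most $d+1$ rounds there are fewer than $h_2$ loose vertices. Let $P$ be the set of pinned vertices at that time, and put $U=S\cup(V\setminus P)$. Then $|U|=O(dh_2)$. For every $v\in V$, choose an affine basis $B_v$ of $N(v)\cap P$ with respect to the points $p_x$. Check $S\cup B_v\cup\{v,x\}$ for every $v\in V$ and $x\in N(v)\cap P$. Finally, output $M[T]$, where
\[
T=U\cup\bigcup_{v\in U}B_v,\qquad |T|=O(d^2h_2)\le t\cdot2^{O(\lambda)}.
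\]

\begin{claim}\label{cl:extend}
Every realization of $M[T]$ extends to a realization of $M$.
\end{claim}
\begin{proof}
Let $q$ realize $M[T]$. Since $S\subseteq T$, we have $q_x=p_x$ on $T\cap P$. Put $q_x=p_x$ on $V\setminus T\subseteq P$ as well. Consider an edge $vx$ with $x\notin T$. The checked matrix $M[S\cup B_v\cup\{v,x\}]$ has a realization $q'$, and $q'$ agrees with $p$ on pinned vertices. If $v\in P$, then $q_v=q'_v$. If $v\notin P$, then $B_v\cup\{v\}\subseteq T$. In this case $q_v$ and $q'_v$ have the same distances to the points of $B_v$, and hence to $p_x\in\aff B_v$. In both cases $\|q_v-q_x\|^2=\|q'_v-p_x\|^2=m_{vx}$.
\end{proof}

This proves the bound on $\mu(d,t)$. For the algorithm, we find $K^*$ by trying all subsets of $X$ and testing (a)--(c). We need three kinds of queries, each about a subinstance with $D^{O(1)}h$ rows:
\begin{itemize}
\item Is it realizable?
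\item Do two of its realizations give different distances to a given pair?
\item Does some realization make a given set of at most $d+2$ vertices affinely independent?
\end{itemize}
Queries of the last kind let us build affine bases greedily. They decide which vertices see $K$ and which are pinned, and they give the sets $B_v$. Each query is an existential sentence with $D^{O(1)}h$ variables and $O(1)$ polynomials of degree $O(D)$. By Proposition~\ref{prop:etr}, the total time, including solving the output, is $2^{t\cdot2^{O(\lambda)}}n^{O(1)}$.

If $t$ is unknown, we try $h=1,2,4,\dots$ and abandon a trial when no suitable $K^*$ exists. Every completed trial is correct, since Claim~\ref{cl:extend} relies only on (a) and the checks.

To make the polynomial term additive, we first run the algorithm of Theorem~\ref{thm:poly}. It leaves $2^{O(d+t)}$ rows, and then the factor $n^{O(1)}$ is absorbed. If that algorithm answers no, it also exhibits a non-realizable submatrix with $O(d)$ rows. In Step~1 this is a clique $B\cup\{x\}$. In Step~2 it consists of $B$, the vertex $v$, an affine basis of $N(v)\cap X$, and one violating vertex.
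\end{proof}

\section{The matching lower bounds}

In this section $k$ is a sufficiently large multiple of $16$, and $Q$ is the set of vectors in $\{\pm1\}^k$ with sum zero. We identify $x\in Q$ with its set of $k/2$ positive coordinates, so that $\ip xy=4|x\cap y|-k$. Each vector of $Q$ is orthogonal to a fraction $\binom{k/2}{k/4}^2/\binom k{k/2}=\Theta(k^{-1/2})$ of $Q$. We first find vectors of $Q$ whose orthogonal pairs are well spread, and then turn them into instances.

\begin{lemma}\label{lem:super}
There are absolute constants $c_0,C_0>0$ with the following property. Let $\sqrt k\le s\le c_0k$, and let $A,B\subseteq Q$ have density at least $e^{-s}$. Then at least a fraction $\delta:=k^{-1/2}e^{-C_0s^2/k}$ of the pairs in $A\times B$ are orthogonal.
\end{lemma}

\begin{proof}
Among the pairs $(x,y)\in Q^2$ with $|x\cap y|=j$, let $\pi_j$ be the fraction that lie in $A\times B$. Put $g=k/16$.

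\begin{claim}\label{cl:step}
If $k/8\le j<k/4$ and $\pi_j>0$, then $\pi_{j+1}\ge\pi_j\bigl(1-\frac{24}g\ln\frac1{\pi_j}\bigr)$.
\end{claim}
\begin{proof}
Choose a uniformly random \emph{layout} of the following kind. There are $2g-1$ disjoint ordered triples of coordinates. One is special, $g-1$ are owned by $x$, and $g-1$ are owned by $y$. Outside the triples, the layout prescribes $x$ and $y$ as sets of size $k/2-(2g-1)$ with $j$ common elements. Such sets exist because $2g-1\le j\le k/2-(2g-1)$.

In each triple, $x$ contains only the first element (state $0$) or only the third (state $1$). Likewise, $y$ contains only the second element (state $0$) or only the third (state $1$). In an owned triple, the owner has an independent uniform state and the other set has state $0$. Given the layout, let $a_\sigma$ be the probability that $x\in A$ when $x$ has state $\sigma$ in the special triple. Define $b_\sigma$ in the same way for $y\in B$.

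Special states $\sigma,\sigma'$ give $|x\cap y|=j+\sigma\sigma'$. By symmetry under permutations of the coordinates, $\E a_0b_0=\E a_1b_0=\E a_0b_1=\pi_j$ and $\E a_1b_1=\pi_{j+1}$. Hence $\pi_j-\pi_{j+1}=\E(a_1-a_0)(b_0-b_1)$. With the convention $0/0=0$, we have
\begin{equation}\label{eq:local}
(a_1-a_0)(b_0-b_1)\le3\Bigl(b_0\frac{(a_1-a_0)^2}{a_0+a_1}+a_0\frac{(b_1-b_0)^2}{b_0+b_1}\Bigr).
\end{equation}
To verify this, we may assume by symmetry that $u=a_1-a_0>0$ and $v=b_0-b_1>0$. If $u\ge a_0$, the first term in the bracket is at least $b_0u/3\ge uv/3$. If $u<a_0$, the bracket is at least $b_0u^2/(3a_0)+a_0v^2/(2b_0)\ge2uv/\sqrt6$.

Now reveal the layout, except for which of the $g$ triples not owned by $y$ is special. This determines $b_0$. It also determines $a=(a_0+a_1)/2$, which is the fraction of the $2^g$ state vectors on these triples for which $x\in A$. Within that set of state vectors, the special coordinate has bias $(a_1-a_0)/(2a)$. By Proposition~\ref{prop:level}, the conditional expectation of $(a_1-a_0)^2/(2a)$ is at most $\frac4ga\ln(1/a)$. So the first term in the bracket of~\eqref{eq:local} has expectation at most
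\[
\frac4g\,\E\Bigl[ab_0\ln\frac1{ab_0}\Bigr]\le\frac4g\,\pi_j\ln\frac1{\pi_j},
\]
by concavity and $\E ab_0=\pi_j$. The second term is symmetric.
\end{proof}

The sets $A$ and $B$ have density at least $e^{-s}/(k+1)$ in $\{\pm1\}^k$. For independent uniform $x\in A$ and $y\in B$, Cauchy--Schwarz and Proposition~\ref{prop:level} give
\[
\E\ip xy^2=k+\sum_{i\ne j}(\E x_ix_j)(\E y_iy_j)=O(s^2).
\]
So at least half of the pairs in $A\times B$ have $|x\cap y|=k/4\pm O(s)$. Let $\alpha\ge e^{-2s}$ be the density of $A\times B$ in $Q^2$. Then $\pi_j\ge\alpha/2\ge e^{-3s}$ for some $j=k/4\pm O(s)$. Replacing $B$ by $-B$ if necessary, we may assume $j\le k/4$. For small $c_0$ we also have $j\ge k/8$.

As long as $\ln(1/\pi_i)\le4s$, Claim~\ref{cl:step} shows that passing from $i$ to $i+1$ increases this quantity by at most $O(s/k)$. Over $O(s)$ steps the increase is $O(s^2/k)$, which is at most $s$ for small $c_0$. So the condition persists, and $\pi_{k/4}\ge\frac\alpha2e^{-O(s^2/k)}$. The fraction of orthogonal pairs in $A\times B$ is $\Theta(k^{-1/2})\pi_{k/4}/\alpha$. Since $s^2/k\ge1$, the constant factors can be absorbed into $C_0$.
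\end{proof}

\begin{lemma}\label{lem:sample}
Let $s,\delta$ be as in Lemma~\ref{lem:super}, let $t\ge24s/\delta$, and put $N=\lceil te^{s/5}\rceil$ and $t_0=\lfloor t/6\rfloor$. In time $2^{O(tk+k^5)}$ one can find $u_1,\dots,u_{2N}\in Q$ such that
\begin{enumerate}
\item[(a)] for any disjoint index sets $I,J$ of size $t_0$, some $i\in I$ and $j\in J$ satisfy $u_i\perp u_j$;
\item[(b)] for every $u\in Q$, the $u_i$ orthogonal to $u$ span $\{u,\one\}^\perp$;
\item[(c)] every $u\in Q$ is orthogonal to $u_i$ for at most $N/5$ indices $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the vectors independently and uniformly.

For (a), fix $I,J$. Start with $B=Q$, expose the vectors indexed by $I$ one at a time, and remove from $B$ all vectors orthogonal to the exposed one. Call a step \emph{slow} if $B$ has density at least $e^{-s}$ before it and loses less than a $\delta$ fraction. By Lemma~\ref{lem:super}, each step is slow with conditional probability at most $e^{-s}$. If the final $B$ has density at least $e^{-s}$, then all but at most $s/\delta\le t_0/2$ steps were slow. This has probability at most $2^{t_0}e^{-st_0/2}$. Otherwise, the vectors indexed by $J$ all lie in $B$ with probability at most $e^{-st_0}$. The sum over all $I,J$ is at most
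\[
(2eN/t_0)^{2t_0}\,(4e^{-s/2})^{t_0}=\bigl(O(e^{-s/10})\bigr)^{t_0}<1/3 .
\]

For (b), differences of vectors in $Q\cap u^\perp$ include $2(e_i-e_j)$ whenever $u$ has the same sign at $i$ and $j$. So $Q\cap u^\perp$ contains a basis of $\{u,\one\}^\perp$. The coordinate permutations that fix $u$ act transitively on $Q\cap u^\perp$. Averaging the basis over them shows that every proper subspace of $\{u,\one\}^\perp$ misses at least a $1/k$ fraction of $Q\cap u^\perp$. Hence each sample enlarges an incomplete span with probability $\Omega(k^{-3/2})$. Split the first $k^4\le2N$ samples into $k$ blocks of equal size. The probability that these samples fail for some $u$ is at most $2^kke^{-\Omega(k^{3/2})}<1/3$.

By Chernoff's bound, (c) fails with probability at most $2^ke^{-\Omega(N)}<1/3$.

Finally, fix the samples one at a time by the method of conditional expectations. There are $2^{O(tk)}$ bad events, and $N\le2^{O(tk)}$. An event for (a) depends on $2t_0$ samples and an event for (b) on $k^4$ samples, so their conditional probabilities can be computed by enumeration. Those for (c) are binomial tails.
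\end{proof}

\begin{lemma}\label{lem:reduction}
Let $k,t,N$ be as in Lemma~\ref{lem:sample}, and let $d\ge2k$. Given a graph $\Gamma$ with at most $N$ vertices and maximum degree $4$, one can construct in time $2^{O(td^5)}$ a partial matrix $M$ with the following properties. It excludes a $t$-block pattern, and its specified entries are integers in $[0,4k]$. Its index set is the disjoint union of $V(\Gamma)$ and a set $A$ of \emph{anchors}. For every $S\subseteq V(\Gamma)$, the matrix $M[A\cup S]$ is realizable in $\R^d$ if and only if $\Gamma[S]$ is $3$-colorable.
\end{lemma}

\begin{proof}
Take the vectors from Lemma~\ref{lem:sample}. Greedily identify the vertices of $\Gamma$ with distinct indices so that $\ip{u_v}{u_w}\ne0$ for every edge $vw$. By (c), at most $4N/5+N<2N$ indices are unavailable at any step.

Write $\R^d=\R^k\times\R^k\times\R^{d-2k}$. The \emph{common anchors} are the origin, $(\one,0,0)$, $(0,\one,0)$, and the standard basis of the third factor. For every index $i$ there are two more anchors, $(u_i,0,0)$ and $(0,u_i,0)$. All entries between anchors are specified as the squared distances of these points. For $v,w\in V(\Gamma)$ we specify
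\begin{itemize}
\item $m_{va}=k+\|a\|^2$ if $a$ is a common anchor, or an anchor of an index $i$ with $u_i\perp u_v$;
\item $m_{vw}=2k$ if $u_v\perp u_w$;
\item $m_{vw}=2k+\ip{u_v}{u_w}$ if $vw\in E(\Gamma)$.
\end{itemize}

In a realization we may assume that the anchors are at their stated positions. The entries of the first kind say that $\|p_v\|^2=k$ and that $p_v$ is orthogonal to the anchors concerned. By (b), this holds exactly when $p_v=(\alpha_vu_v,\beta_vu_v,0)$ for a unit vector $z_v=(\alpha_v,\beta_v)\in\R^2$. For such points,
\[
\|p_v-p_w\|^2=2k-2\ip{u_v}{u_w}\ip{z_v}{z_w}.
\]
So the entries of the second kind hold automatically. Those of the third kind say that $z_v$ and $z_w$ form an angle of $120^\circ$. Such unit vectors exist on $S$ exactly when $\Gamma[S]$ is $3$-colorable.

Suppose that $M$ has a $t$-block pattern. The rows of the common anchors are fully specified. Every other row belongs to an index, and each index has at most three rows. So each side of the pattern meets at least $t/3\ge2t_0$ indices, and we can choose disjoint sets $I,J$ of $t_0$ indices from the two sides. By (a), some $i\in I$ and $j\in J$ have $u_i\perp u_j$. But all entries between the rows of such indices are specified, a contradiction.
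\end{proof}

\thmLower*

\begin{proof}
Let $t\ge d^{1+\varepsilon}$, and first let $d$ be large in terms of $\varepsilon$. Fix $0<c_1\le c_0$ with $(C_0+1)c_1^2\le\varepsilon/(2+2\varepsilon)$. Put $k=16\lfloor d/32\rfloor$ and $s=c_1\min\{k,\sqrt{k\ln t}\}$. Then $\sqrt k\le s\le c_0k$, and
\[
24s/\delta\le24k\,e^{(C_0+1)s^2/k}\le24d\,t^{\varepsilon/(2+2\varepsilon)}\le t .
\]
Moreover $s=\Omega_\varepsilon(\lambda)$. So for some $c>0$, Lemma~\ref{lem:reduction} applies to all graphs of maximum degree $4$ with at most $t\cdot2^{3c\lambda}$ vertices.

(i) Take vertices $x_0,\dots,x_j$. For $1\le i\le j$, add two adjacent vertices and join both to $x_{i-1}$ and $x_i$. Add the edge $x_0x_j$. This graph $\Gamma$ has $3j+1$ vertices and maximum degree at most $4$. It is not $3$-colorable, since all $x_i$ would get the same color. Its proper induced subgraphs are $2$-degenerate, and hence $3$-colorable. Therefore every non-realizable principal submatrix of the matrix from Lemma~\ref{lem:reduction} contains all of $V(\Gamma)$. This gives $\mu(d,t)\ge t\cdot2^{3c\lambda}-3\ge t\cdot2^{c\lambda}$.

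For bounded $d$ and $t\ge2$, take a cycle on $2t-1$ vertices with one entry $1$ and all other entries $0$. It is a minimal no-instance, and it is too small to contain a $t$-block pattern. Together with $\mu(d,1)=d+3$, this covers the remaining cases after decreasing $c$.

(ii) Write $\lambda_t=\lambda(d(t),t)$. For large $t$ and $d_0$ we have $\lambda_t\le\frac32\lambda_{t-1}$. Let $\Gamma$ be a graph of maximum degree $4$ with $N$ vertices, where $N$ is large. Choose the least $t$ with $t\cdot2^{3c\lambda_t}\ge N$. By minimality, $N>(t-1)2^{2c\lambda_t}$. Apply Lemma~\ref{lem:reduction} and then the hypothetical algorithm. This decides whether $\Gamma$ is $3$-colorable in time $2^L$, where
\[
L=O(td^5)+t\cdot2^{c\lambda_t}=O\bigl(d^5\,2^{-c\sqrt d}\bigr)\cdot N .
\]
For sufficiently large $d_0$, this contradicts Proposition~\ref{prop:eth}.
\end{proof}

\section{Concluding remarks and open questions}

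For $t\ge d^{1+\varepsilon}$, Theorems~\ref{thm:upper} and~\ref{thm:lower} determine the size of the smallest equivalent submatrix and, under ETH, the running time, up to the constant in front of $\lambda$. Two gaps remain.

The first concerns polynomial time. In fixed dimension an equivalent submatrix with $O(t)$ rows exists, but our polynomial-time algorithm reaches only $O(t^{d+2})$. Theorem~\ref{thm:tree} shows that tests of degree $O(d)$ cannot give an exponent $o(d)$. It does not cover arbitrary algorithms. Can $f(d)\cdot t^{O(1)}$ rows be reached in polynomial time, at least for rational entries?

The second concerns small $t$. For $t=d$, Theorem~\ref{thm:upper} and Lemma~\ref{lem:reduction}, applied with $k=\Theta(d)$ and $s=\sqrt k$, give
\[
2^{\Omega(\sqrt d)}\le\mu(d,d)\le2^{O(\sqrt{d\log d})}.
\]
For fixed $t$, Theorem~\ref{thm:poly} and its proof give $\mu(d,t)=O(d^t)$. We have not determined the correct exponent in that range.

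\end{document}
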